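\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\my{\mathbf Y}
\newcommand\cF{\mathcal F}
\newcommand\cY{\mathcal Y}
\newcommand\cO{\mathcal O}
\newcommand\Uq{\mathcal U_q(\mathfrak g)}
\newcommand\wt{\operatorname{wt}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The Fock space representations for $C_n^{(1)}$]
{A short construction of the Fock space representations for $C_n^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We give a short proof that coloured Young diagrams of any charge span a module over the quantum affine algebra of type $C_n^{(1)}$. One elementary argument gives all the Serre relations. We also recover the crystal bases.
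\end{quote}

\section*{Introduction}

In \cite{H}, \cite{MM} and \cite{JMMO}, the quantized enveloping algebra of $\widehat{\mathfrak{sl}}(n)$ is made to act on a Fock space, and its crystals are described by coloured Young diagrams. A Fock space of type $C_n^{(1)}$ appears in \cite{KMM}. In \cite{P}, Premat constructs one for each fundamental weight of $C_n^{(1)}$, $n\geq 2$, and checks the Serre relations by computing coefficients in twenty configurations of boxes. The shortest route we know of in the literature is to check the other relations and local nilpotence, and then to apply a general result on integrable actions, \cite[Proposition B.1]{KMPY}. This is done for Young walls in \cite[Theorem 5.2]{KK2}.

In this paper we prove Premat's theorem (Theorem \ref{main}) with neither the list of configurations nor that general result. The proof uses no representation theory, and the only fact it quotes is the $q$-binomial formula. Each Chevalley generator is a sum of operators indexed by the diagonals of the plane, and operators on diagonals that are not neighbours $q$-commute. In a Serre relation, the diagonals far to one side of a given diagonal therefore cancel. The relation is unchanged by $q\mapsto q^{-1}$, so the diagonals far to the other side cancel as well. What remains vanishes term by term, by the pigeonhole principle. In the last section we obtain the crystal bases from Kashiwara's tensor product theorem.

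The tools are borrowed. Local operators on words in $0$ and $1$ belong to the fermionic picture of \cite{H} and \cite{MM} (see also \cite{T}). The expression of a Serre relation as an iterated $q$-commutator is standard \cite[Chapter 4]{J}. Lemma \ref{cancel} is an elementary form of the mechanism behind Feigin's homomorphism (see \cite{B}), in which sums of $q$-commuting variables satisfy the Serre relations. That homomorphism does not apply directly here, because operators on neighbouring diagonals do not $q$-commute. Our contribution is to use the cancellation from both sides, so that only these neighbours are left.

\section*{Preliminaries}
\stepcounter{section}

We fix $n\geq2$ and $I=\{0,1,\ldots,n\}$. The Cartan matrix of type $C_n^{(1)}$ has $a_{ii}=2$ and $a_{10}=a_{n-1,n}=-2$. Its other entries are $-1$ if $|i-j|=1$ and $0$ if $|i-j|>1$. Put $q_i=q^{s_i}$, where $s_0=s_n=2$ and $s_i=1$ otherwise. Then $q_i^{a_{ij}}=q_j^{a_{ji}}$. On $P^\vee=\bigoplus_{i\in I}\bbZ h_i\oplus\bbZ d$, the simple roots and fundamental weights are given by
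\[
\alpha_j(h_i)=a_{ij},\quad \alpha_j(d)=\delta_{j0},\quad
\Lambda_k(h_i)=\delta_{ki},\quad \Lambda_k(d)=0 .
\]
Gaussian binomial coefficients are formed from $[r]_t=(t^r-t^{-r})/(t-t^{-1})$, so they are invariant under $t\mapsto t^{-1}$. For $i\neq j$ and $m=-a_{ij}$, write
\[
S_{ij}(\xi,\eta)=\sum_{r=0}^{m+1}(-1)^r\qbin{m+1}{r}_{q_i}\xi^{m+1-r}\,\eta\,\xi^r .
\]
The algebra $\Uq$ over $\bbQ(q)$ has generators $e_i,f_i$ $(i\in I)$ and $q^h$ $(h\in P^\vee)$. With $k_i=q^{s_ih_i}$, its relations are
\begin{gather}
q^0=1,\qquad q^hq^{h'}=q^{h+h'},\label{r1}\\
q^he_iq^{-h}=q^{\alpha_i(h)}e_i,\label{r2}\\
q^hf_iq^{-h}=q^{-\alpha_i(h)}f_i,\label{r3}\\
[e_i,f_j]=\delta_{ij}\,\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\label{r4}\\
S_{ij}(e_i,e_j)=0\quad(i\neq j),\label{r5}\\
S_{ij}(f_i,f_j)=0\quad(i\neq j).\label{r6}
\end{gather}

The category $\cO_{int}$ consists of the weight modules with finite dimensional weight spaces, whose weights are bounded above by a finite set, and which are locally finite over each subalgebra $\langle e_i,f_i,q^{\pm h_i}\rangle$. A highest weight module of highest weight $\lambda$ in $\cO_{int}$ is isomorphic to the irreducible module $V(\lambda)$ \cite[Chapter 3]{HK}. We write $B(\lambda)$ for its crystal.

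\begin{lem}\label{cancel}
Let $i\neq j$ and $m=-a_{ij}$, and let $t$ be $q_i$ or $q_i^{-1}$. If elements $\xi,\eta,\zeta$ of a $\bbQ(q)$-algebra satisfy $\zeta\xi=t^2\xi\zeta$ and $\zeta\eta=t^{-m}\eta\zeta$, then
\[
S_{ij}(\xi+\zeta,\eta)=S_{ij}(\xi,\eta).
\]
\end{lem}

\begin{proof}
For commuting $\lambda$ and $\rho$, and for either value of $t$, the $q$-binomial formula reads
\[
\prod_{r=0}^{m}(\lambda-t^{2r-m}\rho)=\sum_{r=0}^{m+1}(-1)^r\qbin{m+1}{r}_{q_i}\lambda^{m+1-r}\rho^r .
\]
Taking for $\lambda$ and $\rho$ left and right multiplication by $\xi$, we get $S_{ij}(\xi,\eta)=\eta_{m+1}$, where
\[
\eta_0=\eta,\qquad \eta_{r+1}=\xi\eta_r-t^{2r-m}\eta_r\xi .
\]
Each monomial of $\eta_r$ has one factor $\eta$ and $r$ factors $\xi$, so $\zeta\eta_r-t^{2r-m}\eta_r\zeta=0$. Hence the same sequence $(\eta_r)$ satisfies the recursion with $\xi+\zeta$ in place of $\xi$.
\end{proof}

\section*{The Fock space representations of type $C_n^{(1)}$}
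\stepcounter{section}

The \textbf{colour} of $a\in\bbZ$ is the element $\bar a\in I$ with $a\equiv\pm\bar a \pmod{2n}$. Put $c_{aa}=2$, $c_{ab}=-1$ if $|a-b|=1$, and $c_{ab}=0$ otherwise. The colours repeat the pattern $0,1,\ldots,n-1,n,n-1,\ldots,1$. Thus consecutive integers have different colours, and for $i\neq\bar b=j$ exactly $-a_{ij}$ of the two integers $b\pm1$ have colour $i$. It follows that
\begin{equation}\label{fold}
\sum_{\bar a=i}c_{ab}=a_{ij}\qquad\text{whenever }\bar b=j .
\end{equation}

\begin{defn}
Let $k\in I$. The set $\cY(\Lambda_k)$ of \textbf{Young diagrams of charge $k$} consists of the weakly increasing integer sequences $\my=(y_l)_{l\geq0}$ that are eventually equal to $k$. The constant sequence is denoted by $\phi_k$. The \textbf{Fock space} $\cF(\Lambda_k)$ is the $\bbQ(q)$-vector space with basis $\cY(\Lambda_k)$.

The boxes of $\my$ are the unit squares with upper left vertex $(l,y)$, where $y_l<y\leq k$. Such a box, like the site $(l,y)$, lies on the \textbf{diagonal} $l+y$ and has the colour of that integer. If $l=0$ or $y_{l-1}<y_l$, there is a \textbf{concave corner} at $(l,y_l)$, where we add a box by lowering $y_l$ by one. If $y_l<y_{l+1}$, there is a \textbf{convex corner} at $(l+1,y_l)$, where we remove a box by raising $y_l$ by one. In both cases the box and the corner lie on the same diagonal.
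\end{defn}

The sequence $(l+y_l)$ is strictly increasing. So $\my$ is determined by the word $(w_a)_{a\in\bbZ}$ in which $w_a=1$ if $a$ occurs in this sequence and $w_a=0$ if not. The diagonal $a$ carries a concave corner if $w_{a-1}w_a$ reads $01$, a convex corner if it reads $10$, and no corner otherwise. Adding or removing the box at this corner exchanges the two letters.

Let $u_a$ be the linear operator that removes a box on the diagonal $a$, and $v_a$ the one that adds a box there. Each gives $0$ when the move is impossible. Let $H_a\my=(w_a-w_{a-1})\my$. The following facts can be read off from the word.
\begin{enumerate}
\item[(a)] $u_b$ raises the eigenvalue of $H_a$ by $c_{ab}$, and $v_b$ lowers it by $c_{ab}$.
\item[(b)] $[u_a,v_a]=H_a$.
\item[(c)] If $|a-b|\geq2$, then $u_a$ and $v_a$ commute with $u_b$ and $v_b$.
\item[(d)] The eigenvalues of $H_a$ lie in $\{-1,0,1\}$. Hence an operator that shifts them by $3$ or more, up or down, is zero.
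\end{enumerate}

\begin{defn}
For $a$ of colour $i$, put
\begin{gather*}
t_a=q_i^{H_a},\qquad K_{>a}=\prod_{c>a,\ \bar c=i}t_c,\qquad K_{<a}=\prod_{c<a,\ \bar c=i}t_c,\\
X_a=K_{>a}\,u_a,\qquad Z_a=K_{<a}^{-1}\,v_a .
\end{gather*}
For $i\in I$, put
\[
E_i=\sum_{\bar a=i}X_a,\qquad F_i=\sum_{\bar a=i}Z_a,\qquad T_i=\prod_{\bar a=i}q^{H_a}.
\]
Let $T_d$ multiply a diagram with $N$ boxes of colour $0$ by $q^{-N}$.
\end{defn}

A diagram has finitely many corners. So these sums and products are finite on each vector, and they can be multiplied out term by term. The operators are those of \cite{P}, where $T_i^{s_i}=\prod_{\bar a=i}t_a$ is written $T_i^+$.

\begin{lem}\label{comm}
Let $a$ and $b$ have colours $i$ and $j$, and put $p=q_i^{a_{ij}}=q_j^{a_{ji}}$.
\begin{enumerate}
\item[(i)] If $b\geq a+2$, then $X_aX_b=p\,X_bX_a$ and $Z_aZ_b=p^{-1}Z_bZ_a$.
\item[(ii)] If $a\neq b$, then $X_aZ_b=Z_bX_a$.
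\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $b\geq a+2$. Then $b$ and $b\pm1$ are greater than $a$, while $a$ and $a\pm1$ are less than $b$. So (a) and \eqref{fold} give
\begin{align*}
K_{>a}u_b&=p\,u_bK_{>a}, & K_{>a}v_b&=p^{-1}v_bK_{>a},\\
u_aK_{<b}^{-1}&=p\,K_{<b}^{-1}u_a, & v_aK_{<b}^{-1}&=p^{-1}K_{<b}^{-1}v_a .
\end{align*}
Apart from these four pairs, each of $K_{>a},K_{<a},u_a,v_a$ commutes with each of $K_{>b},K_{<b},u_b,v_b$, by (a) and (c). This proves (i). It also gives $X_aZ_b=p\,p^{-1}Z_bX_a$ and $Z_aX_b=X_bZ_a$, which is (ii) for diagonals that are not neighbours. If $|a-b|=1$, then $X_aZ_b$ and $Z_bX_a$ raise $H_a$ by $3$, so both vanish by (d).
\end{proof}

\begin{thm}\label{main}
For each $k\in I$, the assignment
\[
e_i\mapsto E_i,\qquad f_i\mapsto F_i,\qquad q^{h_i}\mapsto T_i,\qquad q^d\mapsto T_d
\]
makes $\cF(\Lambda_k)$ a $\Uq$-module.
\end{thm}

\begin{proof}
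\textbf{Relations \eqref{r1}--\eqref{r3}.} Let $\wt\my=\Lambda_k-\sum_jN_j\alpha_j$, where $N_j$ counts the boxes of colour $j$ in $\my$. The eigenvalue of $\sum_{\bar a=i}H_a$ on $\my$ is $(\wt\my)(h_i)$. Indeed, both are $\delta_{ik}$ for $\phi_k$, and by (a) and \eqref{fold} both drop by $a_{ij}$ when a box of colour $j$ is added. Also $(\wt\my)(d)=-N_0$. Thus $q^h$ acts on $\my$ by $q^{(\wt\my)(h)}$. The three relations follow, since $E_i$ adds $\alpha_i$ to the weight and $F_i$ subtracts it.

\medskip
\textbf{Relation \eqref{r4}.} By Lemma \ref{comm}(ii), $[E_i,F_j]=\delta_{ij}\sum_{\bar a=i}[X_a,Z_a]$. The operators $K_{>a}$ and $K_{<a}$ do not involve $H_a$ or $H_{a\pm1}$, so they commute with $u_a$ and $v_a$. By (d) we have $(q_i-q_i^{-1})H_a=t_a-t_a^{-1}$. Hence (b) gives
\[
(q_i-q_i^{-1})[X_a,Z_a]=K_{>a}\,t_a\,K_{<a}^{-1}-K_{>a}\,t_a^{-1}K_{<a}^{-1}.
\]
The second product for $a$ is the first product for the next larger integer of colour $i$. So the sum over $a$ telescopes to $T_i^{s_i}-T_i^{-s_i}$.

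\medskip
\textbf{Relation \eqref{r5}.} Let $i\neq j$ and $m=-a_{ij}$. As $S_{ij}$ is linear in its second argument, it is enough to show that $S_{ij}(E_i,X_b)=0$ for each $b$ of colour $j$. Write $E_i=G_-+G_0+G_+$, where the three parts collect the terms $X_a$ with $a<b-1$, with $a=b\pm1$, and with $a>b+1$, respectively. Distinct integers of colour $i$ differ by at least $2$, so Lemma \ref{comm}(i) gives
\begin{align*}
G_-(G_0+G_+)&=q_i^{2}\,(G_0+G_+)G_-, & G_-X_b&=q_i^{-m}X_bG_-,\\
G_+G_0&=q_i^{-2}\,G_0G_+, & G_+X_b&=q_i^{m}X_bG_+ .
\end{align*}
Applying Lemma \ref{cancel} with $t=q_i$ and then with $t=q_i^{-1}$, we get
\[
S_{ij}(E_i,X_b)=S_{ij}(G_0+G_+,X_b)=S_{ij}(G_0,X_b).
\]
Now $G_0$ has only $m$ terms, while each monomial of $S_{ij}(G_0,X_b)$ consists of one factor $X_b$ and $m+1$ factors chosen among these terms. So some $X_a$ with $a=b\pm1$ occurs at least twice in the monomial. By (a), each occurrence raises $H_a$ by $2$, the factor $X_b$ lowers it by $1$, and any factor from the other neighbour of $b$ leaves it unchanged. The monomial therefore raises $H_a$ by at least $3$, and it vanishes by (d).

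\medskip
\textbf{Relation \eqref{r6}.} Replace $X$ by $Z$ in the preceding argument. By Lemma \ref{comm}(i) this inverts the four scalars, so Lemma \ref{cancel} applies with $t=q_i^{-1}$ and then with $t=q_i$. Each remaining monomial lowers some $H_a$ by at least $3$, and so it vanishes.
\end{proof}

\noindent\textbf{Note.} The only properties of the colouring we used are \eqref{fold} and the fact that consecutive integers have different colours. With $\bar a=a\bmod n$, the same proof gives the Fock space of $\widehat{\mathfrak{sl}}(n)$ for $n\geq2$.

\begin{cor}\label{oint}
The module $\cF(\Lambda_k)$ lies in $\cO_{int}$, and its submodule $\Uq\phi_k$ is isomorphic to $V(\Lambda_k)$.
\end{cor}

\begin{proof}
The formula for $\wt$ shows that the weight spaces are finite dimensional and that the weights are at most $\Lambda_k$. Fix $i$, and suppose that $\my$ has $r$ corners of colour $i$. Adding or removing a box at one of them switches that corner between concave and convex. By (a), it changes nothing on the other diagonals of colour $i$. Such moves therefore lead from $\my$ to exactly $2^r$ diagrams, which we call the \textbf{$i$-class} of $\my$. Their span is stable under $E_i$, $F_i$ and $T_i^{\pm1}$, which proves local finiteness. Finally, $\phi_k$ has weight $\Lambda_k$ and is killed by every $E_i$.
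\end{proof}

\section*{The crystal base of $\cF(\Lambda_k)$ and the crystal $B(\Lambda_k)$}
\stepcounter{section}

Here we deduce the remaining statements of \cite{P}. The reduction to $\mathfrak{sl}_2$ is the usual one; compare \cite{MM} and \cite{JMMO}. Let $\mathcal A\subset\bbQ(q)$ be the ring of functions regular at $q=0$, and let $L=\bigoplus_{\my}\mathcal A\my$. We regard $\cY(\Lambda_k)$ as a basis of $L/qL$.

There is a second action of $\Uq$ on $\cF(\Lambda_k)$, in which $q^h$ acts as before and $e_i$, $f_i$ act by
\[
E_i'=\sum_{\bar a=i}K_{<a}^{-1}u_a,\qquad F_i'=\sum_{\bar a=i}K_{>a}v_a .
\]
Indeed, these are the transposes of $F_i$ and $E_i$ in the basis of diagrams, and \eqref{r1}--\eqref{r6} are preserved when we reverse products and exchange $e_i$ with $f_i$.

\begin{defn}\label{sign}
List the corners of colour $i$ of $\my$ by decreasing diagonal, writing $0$ for a concave corner and $1$ for a convex one. The resulting word $\sigma$ is the \textbf{$i$-signature} of $\my$. Delete consecutive pairs $01$ from $\sigma$ until none is left. Then $\tilde e_i$ changes the last surviving $1$ of $\sigma$ to $0$, removing a box, and $\tilde f_i$ changes the first surviving $0$ to $1$, adding a box. If there is no such letter, the result is zero.
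\end{defn}

We use Kashiwara's tensor product theorem (\cite{Ka90}, \cite[\S2]{Ka91}; see \cite[\S2]{KK1} for its formulation with signatures) in the following case. Let $W$ be the module over $\langle e_i,f_i,k_i^{\pm1}\rangle$ with basis $x_0,x_1$, in which
\[
f_ix_0=x_1,\quad e_ix_1=x_0,\quad e_ix_0=f_ix_1=0,\quad k_ix_s=q_i^{1-2s}x_s .
\]
Form $W^{\otimes r}$ using one of the coproducts with $\Delta_\pm k_i=k_i\otimes k_i$ and
\begin{align*}
\Delta_+e_i&=e_i\otimes1+k_i\otimes e_i, & \Delta_+f_i&=f_i\otimes k_i^{-1}+1\otimes f_i,\\
\Delta_-e_i&=e_i\otimes k_i^{-1}+1\otimes e_i, & \Delta_-f_i&=f_i\otimes1+k_i\otimes f_i .
\end{align*}
Then the $\mathcal A$-span of the vectors $x_\sigma=x_{\sigma_1}\otimes\cdots\otimes x_{\sigma_r}$, together with their classes modulo $q$, is an upper crystal base for $\Delta_+$ and a lower crystal base for $\Delta_-$. In both cases the Kashiwara operators act on $\sigma$ by the rule of Definition \ref{sign}.

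\begin{thm}
The pair $(L,\cY(\Lambda_k))$ is an upper crystal base of $\cF(\Lambda_k)$ for the action of Theorem \ref{main}, and a lower crystal base for the second action. In both cases the Kashiwara operators on $\cY(\Lambda_k)$ are the operators $\tilde e_i$, $\tilde f_i$ of Definition \ref{sign}.
\end{thm}

\begin{proof}
Diagrams are weight vectors, and the remaining axioms of a crystal base involve one index $i$ at a time. For fixed $i$, the Fock space is the direct sum of the spans of the $i$-classes. An $i$-class with $r$ corners of colour $i$ contains exactly one diagram of each signature $\sigma\in\{0,1\}^r$. Identify this diagram with $x_\sigma$. If $a$ is the diagonal of the $s$-th corner, then $u_a$, $v_a$ and $t_a$ become $e_i$, $f_i$ and $k_i$ acting on the $s$-th factor. Hence $K_{>a}$ acts by $k_i$ on all earlier factors, and $K_{<a}$ acts by $k_i$ on all later ones. So $E_i,F_i$ act on $W^{\otimes r}$ through $\Delta_+$, and $E_i',F_i'$ act through $\Delta_-$. The tensor product theorem now applies to each class.
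\end{proof}

\begin{cor}
The connected component of $\phi_k$ in the crystal $\cY(\Lambda_k)$ is isomorphic to $B(\Lambda_k)$.
\end{cor}

\begin{proof}
The second action lies in $\cO_{int}$, by the proof of Corollary \ref{oint}. By \cite[Theorems 2 and 3]{Ka91}, the crystal of a module in $\cO_{int}$ is a disjoint union of crystals $B(\lambda)$. Each of these is connected and has a unique element killed by all $\tilde e_i$, and that element has weight $\lambda$. The diagram $\phi_k$ is such an element, of weight $\Lambda_k$.
\end{proof}

\end{document}
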